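\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[textheight=24cm,textwidth=15cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Uniform boundedness without scaling]{Uniform boundedness principles without scaling for Sobolev maps of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact manifold $\cN$, $s>0$ and $p\ge1$, we prove that every translation-invariant superadditive energy which is finite on $W^{s,p}$ maps into $\cN$ is bounded on a ball by a multiple of the volume plus the Sobolev energy, provided this sum is small. This removes the scaling assumption and the restriction $s\le1$ from the nonlinear uniform boundedness principle of Monteil and Van Schaftingen. We treat noncompact targets when $s\le1$, and we obtain sharp power bounds for energies with an arbitrary scaling. For $s>1$ the ball need not be enlarged, thanks to an extension theorem for manifold-valued maps, whereas a first-order term in the estimate is in general unavoidable.
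\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$, $s\in(0,\infty)$ and $p\in[1,\infty)$. Let $\cN$ be a connected Riemannian manifold of positive dimension, without boundary, isometrically embedded in $\R^\nu$. For an open set $A\subset\R^m$, the space $W^{s,p}(A,\cN)$ consists of the measurable maps $u:A\to\cN$ with finite energy
\[
\cE_{s,p}(u,A)=
\begin{cases}
\displaystyle\int_A\int_A\frac{d_\cN(u(x),u(y))^p}{|x-y|^{m+sp}}\dd x\dd y&\text{if }0<s<1,\\[3mm]
\displaystyle\int_A|D^su|^p&\text{if $s$ is an integer},\\[3mm]
\cE_{s-\lfloor s\rfloor,p}(D^{\lfloor s\rfloor}u,A)&\text{otherwise}.
\end{cases}
\]
The energy is infinite if the weak derivatives involved do not exist. Maps are defined at every point. We write $B_\rho(a)$ for the open ball, $B_\rho=B_\rho(0)$, and
\[
\cD_{s,p}(u,B_\rho)=
\begin{cases}
\cE_{s,p}(u,B_\rho)&\text{if }s\le1,\\
\cE_{s,p}(u,B_\rho)+\rho^{p-sp}\,\cE_{1,p}(u,B_\rho)&\text{if }s>1.
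\end{cases}
\]
A dilation by a factor $\lambda$ multiplies both $\cE_{s,p}$ and $\cD_{s,p}$ by $\lambda^{m-sp}$.

\subsection{Traces, approximation, lifting and superposition}
Fix $r>0$, $q\ge1$, a second connected embedded manifold $\cF$, and Borel maps $\pi:\cF\to\cN$ and $f:\cN\to\cF$. Four classical problems ask whether the following quantities are finite for all Sobolev maps $u$:
\begin{align*}
\cE^{\rm ext}_{r,q}(u,A)&=\inf\{\cE_{r,q}(U,A\times\R_+): U\in W^{r,q}(A\times\R_+,\cN),\ \operatorname{tr}U=u\}\quad(rq>1),\\
\cE^{\rm rel}_{r,q}(u,A)&=\inf\{\liminf_{n\to\infty}\cE_{r,q}(u_n,A): u_n\in C^\infty(A,\cN),\ u_n\to u\text{ a.e.}\},\\
\cE^{\rm lift}_{r,q}(u,A)&=\inf\{\cE_{r,q}(\varphi,A):\varphi\in W^{r,q}(A,\cF),\ \pi\circ\varphi=u\},\\
\cE^{f}_{r,q}(u,A)&=\cE_{r,q}(f\circ u,A).
\end{align*}
Each of them scales like $\lambda^{m-\alpha}$, with $\alpha=rq-1$ for the first and $\alpha=rq$ for the others.

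The answer can be negative for analytical reasons. This happens for traces \cite{Be14,MVtrace,VSext}, for weak approximation \cite{Be20,DV} and for liftings \cite{BBM,MVlift}. Hang and Lin found that a positive answer to the weak approximation problem in $W^{1,p}$ forces a linear estimate \cite[Theorem 9.6]{HL}. Monteil and Van Schaftingen proved such an implication for all four problems when $s,r\le1$ and $\alpha=sp$ \cite[Theorems 1.1--1.4]{MVS}. For traces of $W^{1,p}$ maps, the estimate has since been carried from balls to compact manifolds \cite{VSloc}. The next result holds in every order and assumes no relation between the exponents.

\begin{theorem}\label{thm:concrete}
Let $\cN$ be compact and let $\cG$ be one of the four quantities above. Assume that $\cG(u,B_1)<\infty$ for every $u\in W^{s,p}(B_1,\cN)$. There is $C>0$ such that for every such $u$, with $D=\cD_{s,p}(u,B_1)$:
\begin{enumerate}
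\item[(i)] if $\alpha\le sp$ and $D\le1/C$, then $\cG(u,B_1)\le CD^{\frac{\alpha}{sp}}$;
\item[(ii)] if $\alpha\le sp<m$, then $\cG(u,B_1)\le C\bigl(D^{\frac{\alpha}{sp}}+D^{\frac{m-\alpha}{m-sp}}\bigr)$;
\item[(iii)] if $\alpha>sp$ and $sp<m$, then $\cG(u,B_1)=0$.
\end{enumerate}
When $r\le1$, one may assume instead that the problem is solvable for all maps in $W^{s,p}(\cM,\cN)$, where $\cM$ is $\R^m$ or a compact $m$-dimensional manifold.
\end{theorem}

The description of the maps $f$ that act from $W^{1,p}$ to $W^{r,p/r}$, with $r<1$, is left open in \cite[\S4.4]{MVS}. Theorem~\ref{thm:acting} gives it for $1<p<m$, and for all $p>1$ when $\cN$ is compact.

\subsection{General uniform boundedness principle}
We use the notion of energy of \cite{MVS}.

\begin{definition}
An \emph{energy} $\cG$ assigns a number $\cG(u,A)\in[0,\infty]$ to each open set $A\subset\R^m$ and each measurable $u:A\to\cN$, and does not increase when $u$ is restricted to a smaller open set. We say that $\cG$
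\begin{itemize}
\item is \emph{translation-invariant} if $\cG(u(\cdot-h),A+h)=\cG(u,A)$ for all $h\in\R^m$;
\item is \emph{superadditive} if $\cG(u,A\cup A')\ge\cG(u,A)+\cG(u,A')$ when $\overline A\cap\overline{A'}=\emptyset$;
\item has \emph{scaling exponent} $\alpha$ if $\cG(u(\cdot/\lambda),\lambda A)=\lambda^{m-\alpha}\cG(u,A)$ for all $\lambda>0$;
\item is \emph{locally finite on $W^{s,p}$} if for each $u\in W^{s,p}(B_1,\cN)$ there is $\rho\in(0,1]$ with $\cG(u,B_\rho)<\infty$.
\end{itemize}
\end{definition}

The principle of Monteil and Van Schaftingen \cite[Theorem 1.6]{MVS} concerns $s\le1$ and a translation-invariant superadditive energy with scaling exponent $sp$, which is finite on $W^{s,p}(B_1,\cN)$ and vanishes where $\cE_{s,p}$ does. It gives $\cG(u,B_1)\le C\cE_{s,p}(u,B_1)$, for all $u$ if $sp<m$ and for small energies otherwise. The target must be compact if $sp>m$ or $s=p=m=1$.

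Our main result needs no scaling, holds for every $s>0$, and has the same form whatever the sign of $m-sp$.

\begin{theorem}[Uniform boundedness without scaling]\label{thm:main}
Let $s>0$, $p\ge1$, and let $\cN$ be compact. Let $\cG$ be a translation-invariant energy which is locally finite on $W^{s,p}$. There are $C,\delta>0$ such that, for every $\rho>0$ and every measurable $u:B_\rho\to\cN$ with
\begin{equation}\label{eq:small}
\rho^m+\cD_{s,p}(u,B_\rho)\le\delta,
\end{equation}
one has $\cG(u,B_\rho)\le C$. If $\cG$ is moreover superadditive, then \eqref{eq:small} implies
\begin{equation}\label{eq:main}
\cG(u,B_\rho)\le C\bigl(\rho^m+\cD_{s,p}(u,B_\rho)\bigr).
\end{equation}
\end{theorem}

If $(s-1)p<m$, in particular if $s\le1$, the conclusion is \emph{equivalent} to local finiteness. Indeed $\cD_{s,p}(u,B_\rho)\to0$ as $\rho\to0$; for $s>1$ this follows from H\"older's inequality and $Du\in L^{mp/(m-(s-1)p)}$. The energies $|A|$, $\cE_{s,p}(u,A)^2$ and $\int_A|x|^{-1/2}\dd x$ show in turn that \eqref{eq:main} needs the volume term, the smallness condition and the translation invariance. The theorem applies to nonhomogeneous costs, such as the least Orlicz energy of a lifting or of an extension.

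For noncompact targets the estimate depends on where $u$ takes its values. Fix $b_*\in\cN$, and let $M(u,B_\rho)$ be the least $t\ge0$ such that $d_\cN(u,b_*)\le t$ on at least half of $B_\rho$, in measure.

\begin{theorem}[Noncompact targets]\label{thm:noncompact}
Let $s\le1$, let $\cN$ be arbitrary, and let $\cG$ be a translation-invariant energy which is locally finite on $W^{s,p}$.
\begin{enumerate}
\item[(a)] If $sp<m$, the conclusions of Theorem~\ref{thm:main} hold with $\rho^m$ replaced, in \eqref{eq:small} and \eqref{eq:main}, by $\rho^m(1+M(u,B_\rho))^{\frac{mp}{m-sp}}$.
\item[(b)] If $sp=m$ and $p>1$, they hold with $\rho^m$ replaced by $\rho^m\exp\bigl(\kappa M(u,B_\rho)^{\frac p{p-1}}\bigr)$, for some $\kappa>0$ independent of $u$ and $\rho$.
\item[(c)] In all cases, given a compact set $K\subset\cN$, they hold unchanged for the maps that send at least half of $B_\rho$ into $K$, with $C$ and $\delta$ depending on $K$.
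\end{enumerate}
\end{theorem}

The growth in (a) and (b) is optimal for $\cN=\R$. Indeed, $\int_A|u|^{mp/(m-sp)}$ and $\int_A\exp(\kappa|u|^{p/(p-1)})$ are locally finite by the Sobolev embedding and its limiting case \cite{Pe}, and one can test them on constants. For integral functionals $\int_Ag(u,Du)$ on linear first-order spaces, necessary growth conditions go back to Marcus and Mizel \cite{MM}.

If $\cG$ does have a scaling, the radius can be optimized.

\begin{theorem}[Arbitrary scaling]\label{thm:scaling}
Let $\cG$ be a translation-invariant superadditive energy, locally finite on $W^{s,p}$, with scaling exponent $\alpha>0$. If $\cN$ is compact, then \textup{(i)--(iii)} of Theorem~\ref{thm:concrete} hold for $\cG$. If $\alpha=sp$ and $s\le1$, compactness is not needed when $sp<m$, or when $sp=m$ and $p>1$.
\end{theorem}

The case $\alpha=sp$, $s\le1$ contains \cite[Theorem 1.6]{MVS}. Both powers in (ii) are sharp: for $s\le1$ they are attained by the energies $|A|^{1-\alpha/(sp)}\cE_{s,p}(u,A)^{\alpha/(sp)}$ and $\cE_{s,p}(u,A)^{(m-\alpha)/(m-sp)}$, which satisfy the assumptions.

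The operations of opening, clustering and patching in our proof come from \cite{HL,MVS}, but we use them in a different order. Patching first gives a plain bound near a constant map. Clustering then turns it into a linear bound. Only translates of the given map occur, so that the behaviour of $\cG$ under dilations plays no role.

\subsection{Higher order spaces}
For $s>1$ and $\alpha=sp$, \cite[Theorem 6.1]{MVS} bounds $\cG(u,B_1)$ by $\cE_{s,p}(u,B_2)+\cE_{1,p}(u,B_2)$. Its authors point out two drawbacks, the larger ball and the first-order term, and they remove the larger ball when $s<1+1/p$. Theorem~\ref{thm:scaling} removes it for all $s$ when $\cN$ is compact. (For $sp\ge m$, our smallness condition bears on both terms.) This rests on the following result, which we have not found in the literature.

\begin{theorem}[Extension across the boundary]\label{thm:ext}
Let $s>1$, $p\ge1$, let $\cN$ be compact, and let $U\subset\R^m$ be a smooth bounded connected open set. There are an open set $U'\supset\overline U$ and $C>0$ such that every $u\in W^{s,p}(U,\cN)$ is the restriction of a map $\tilde u\in W^{s,p}(U',\cN)$ with
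\[
\cE_{s,p}(\tilde u,U')+\cE_{1,p}(\tilde u,U')\le C\bigl(\cE_{s,p}(u,U)+\cE_{1,p}(u,U)\bigr).
\]
If $U$ is a ball, $U'$ can be any larger concentric ball.
\end{theorem}

A reflection keeps the values in $\cN$ but creates a jump of the normal derivative, while a linear extension is regular but leaves $\cN$. We use the projected linear extension where the two are close and the reflection where they are far apart.

As for the second drawback, scaling suggests replacing $\cE_{1,p}$ by $\cE_{1,sp}$. This turns out to be false. Write $s=\ell+\sigma$, with $\ell$ an integer and $0<\sigma\le1$.

\begin{theorem}[Optimality of the first-order term]\label{thm:opt}
Let $s>1$ and let $\cN$ be compact. Assume that $\sigma p<m$ and, if $s\le2$, that $\sigma p<\dim\cN$. Let $\omega:[0,\infty)\to[0,\infty)$ satisfy $\omega(t)=o(t)$ as $t\to0$. There is a translation-invariant superadditive energy $\cG$ with scaling exponent $sp$, finite on $W^{s,p}(B_1,\cN)$ and vanishing there whenever $\cE_{s,p}$ does, for which no estimate
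\[
\cG(u,B_1)\le C\Bigl(\cE_{s,p}(u,B_2)+\cE_{1,sp}(u,B_2)+\omega\bigl(\cE_{1,p}(u,B_2)\bigr)\Bigr)
\]
holds, even in a $C^\infty$ neighbourhood of the constant maps.
\end{theorem}

The condition $\sigma p<m$ is automatic when $sp\le m$. We make no claim of optimality outside the stated range.

\subsection{Structure of the article}
Section~\ref{sec:tools} contains the constructions on Sobolev maps, including Theorem~\ref{thm:ext}. The general principles are proved in Section~\ref{sec:general} and applied in Section~\ref{sec:concrete}. Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Toolbox}\label{sec:tools}

\subsection{Extension of higher order maps}
We recall two classical estimates. Let $\Omega$ be a smooth bounded open set, let $s>1$, and let $z\in W^{s,p}(\Omega)\cap L^\infty(\Omega)$ be vector-valued. The Gagliardo--Nirenberg inequality \cite{BM18} gives
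\begin{equation}\label{eq:GN}
\int_\Omega|D^jz|^{sp/j}\le C\|z\|^p_{W^{s,p}(\Omega)}\qquad(1\le j\le\lfloor s\rfloor).
\end{equation}
If $\Phi$ is smooth and $\Phi(0)=0$, the Moser-type composition estimate (see \cite[Chapter 5]{RS} and \cite{BM01,MS}) gives
\begin{equation}\label{eq:comp}
\|\Phi\circ z\|_{W^{s,p}(\Omega)}\le C\|z\|_{W^{s,p}(\Omega)}.
\end{equation}
In both estimates, $C$ depends on $z$ only through an upper bound on $\|z\|_{L^\infty}$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Set $k=\lfloor s\rfloor$, $E=\cE_{s,p}(u,U)+\cE_{1,p}(u,U)$ and $d(x)=\operatorname{dist}(x,U)$. Let $U'=\{d<d_0\}$ and $\Omega=U'\setminus\overline U$. For small $d_0$, reflection along the normals is a smooth embedding $J:\overline\Omega\to\overline U$ that fixes $\partial U$ pointwise. If $U$ is a ball, we take for $J$ the inversion, and $d_0$ is arbitrary.

\emph{Step 1: Construction.}
Let $u_U$ be the mean of $u$. By the Poincar\'e inequality and interpolation of the intermediate derivatives, $\|u-u_U\|_{W^{s,p}(U)}^p\le CE$. Apply to $u-u_U$ a linear extension operator that is bounded on $W^{s,p}$ and on $L^\infty$, and add $u_U$. This gives $w:U'\to\R^\nu$ with $w=u$ on $U$. Let $\bar u=u\circ J$ on $\Omega$. The maps $w$ and $\bar u$ are bounded independently of $u$, and
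\begin{equation}\label{eq:wu}
\|w-u_U\|^p_{W^{s,p}(U')}+\|\bar u-u_U\|^p_{W^{s,p}(\Omega)}\le CE.
\end{equation}
Choose $\iota>0$ and a smooth map $\Pi:\R^\nu\to\R^\nu$ which is the nearest point projection onto $\cN$ within distance $2\iota$ of $\cN$. Choose $T\in C_c^\infty(\R^\nu,\R^\nu)$ with $|T|\le2\iota$ and $T(y)=y$ for $|y|\le\iota$. Define
\[
\tilde u=u\ \text{ on }U,\qquad \tilde u=\Pi\bigl(\bar u+T(w-\bar u)\bigr)\ \text{ on }\Omega,
\]
and give $\tilde u$ any value of $\cN$ on $\partial U$. Then $\tilde u$ takes its values in $\cN$.

Let $H(y,z)=\Pi(z+T(y-z))-\Pi(y)$, which vanishes for $|y-z|\le\iota$. Almost everywhere $\tilde u=\Pi\circ w+g$, where $g=0$ on $U$ and $g=H(w,\bar u)$ on $\Omega$. As $H(u_U,u_U)=0$ and $u_U$ stays in a fixed compact set, \eqref{eq:comp} and \eqref{eq:wu} give
\begin{equation}\label{eq:g}
\|\Pi\circ w-\Pi(u_U)\|^p_{W^{s,p}(U')}+\|g\|^p_{W^{s,p}(\Omega)}\le CE.
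\end{equation}
It remains to estimate $g$ across $\partial U$.

\emph{Step 2: Weighted estimates.}
Let $Z=\{x\in\Omega:|w(x)-\bar u(x)|>\iota\}$. By \eqref{eq:GN}, $w-\bar u\in W^{1,sp}(\Omega)$, and its trace on $\partial U$ is zero. Since $sp>1$, Hardy's inequality along the normals gives
\[
\int_Z\frac1{d^{sp}}\le\frac1{\iota^{sp}}\int_\Omega\frac{|w-\bar u|^{sp}}{d^{sp}}\le C\int_\Omega|D(w-\bar u)|^{sp}\le CE.
\]
On $\Omega\setminus Z$ we have $g=0$, hence $D^jg=0$ almost everywhere for $j\le k$. For $1\le j\le k$, H\"older's inequality, \eqref{eq:GN} and \eqref{eq:g} yield
\begin{equation}\label{eq:weight}
\int_\Omega\frac{|D^jg|^p}{d^{(s-j)p}}\le\Bigl(\int_\Omega|D^jg|^{sp/j}\Bigr)^{j/s}\Bigl(\int_Z\frac1{d^{sp}}\Bigr)^{1-j/s}\le CE.
\end{equation}
The bound by $CE$ also holds for $j=0$, because $g$ is bounded.

\emph{Step 3: Crossing the boundary.}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $n$ we have $g_n=\chi(nd)g\in W^{k,p}(U')$, and on $\Omega$, for $j\le k$,
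\[
|D^jg_n-D^jg|\le C\,\mathbf 1_{\{d\le2/n\}}\sum_{i=0}^jd^{\,i-j}|D^ig|.
\]
By \eqref{eq:weight}, the right-hand side tends to $0$ in $L^p(\Omega)$. Hence $g\in W^{k,p}(U')$ and $\|g\|^p_{W^{k,p}(U')}\le CE$. If $s>k$, then by \eqref{eq:g} and \eqref{eq:weight},
\begin{align*}
\cE_{s,p}(g,U')&=\cE_{s,p}(g,\Omega)+2\int_\Omega\int_U\frac{|D^kg(x)|^p}{|x-y|^{m+(s-k)p}}\dd y\dd x\\
&\le CE+C\int_\Omega\frac{|D^kg|^p}{d^{(s-k)p}}\le CE.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Some assumption on $\cN$ is needed when $s>1$. For $\cN=(0,\infty)$ and $p>1$, the energy $\int_A|Du|^{2p}u^{-p}$ has scaling exponent $2p$ and is locally finite on $W^{2,p}$ by \cite{LV}. It is infinite on $B_1$ for $u(x)=\varepsilon(1-|x|^2)$. Thus Theorems~\ref{thm:scaling} and~\ref{thm:ext} fail for this target.
\end{remark}

\subsection{Opening}
We make a map constant far from the ball by the opening technique of Brezis and Li \cite{BL} (see \cite{BPV,De} for higher orders). We need to keep track of the constant.

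\begin{lemma}[Opening]\label{lem:open}
Assume that $s\le1$ or that $\cN$ is compact. Let $u\in W^{s,p}(B_\rho,\cN)$ and let $S\subset B_\rho$ be measurable with $|S|\ge|B_\rho|/2$. There are $b\in u(S)$ and $v:\R^m\to\cN$ such that $v=u$ on $B_\rho$, $v=b$ outside $B_{4\rho}$, and
\[
\cE_{s,p}(v,\R^m)\le C\,\cD_{s,p}(u,B_\rho),
\]
where $C$ depends only on $m$, $s$, $p$ and $\cN$.
\end{lemma}

\begin{proof}
We may assume $\rho=1$. The map $u$ has an extension $\tilde u:B_{10}\to\cN$ with $\cD_{s,p}(\tilde u,B_{10})\le C\cD_{s,p}(u,B_1)$. This is \cite[Lemma 2.4]{MVS} if $s\le1$, and Theorem~\ref{thm:ext} if $s>1$.

Fix a smooth map $\varphi:\R^m\to B_3$ with $\varphi(x)=x$ on $B_2$ and $\varphi=0$ outside $B_3$. For $a\in B_1$, let $v_a(x)=\tilde u(a+\varphi(x-a))$. Then $v_a=u$ on $B_1$ and $v_a=u(a)$ outside $B_4$. The averaged estimates established in the proofs of \cite[Lemmas 2.1 and 6.4]{MVS}, with radius $5$, $\lambda=2$ and $\eta=2/5$, read
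\[
\fint_{B_1}\cE_{s,p}(v_a,B_5)\dd a\le C\,\cD_{s,p}(\tilde u,B_{10}).
\]
So there is $a\in S$ such that $v=v_a$ satisfies $\cE_{s,p}(v,B_5)\le C\cD_{s,p}(u,B_1)$.

If $s$ is an integer, we are done. Otherwise, let $z=D^{\lfloor s\rfloor}v$, which equals a constant $z_0$ outside $B_4$. With $d$ the distance in the target of $z$, the pairs of points outside $B_5\times B_5$ contribute to $\cE_{s,p}(v,\R^m)$ at most
\[
C\int_{B_4}d(z,z_0)^p\le C\int_{B_4}\int_{B_5\setminus B_4}d(z(x),z(y))^p\dd y\dd x\le C\cE_{s,p}(v,B_5).\qedhere
\]
\end{proof}

\subsection{Patching}
The next lemma is a version of \cite[Lemma 2.3]{MVS} for all $s>0$.

\begin{lemma}[Patching]\label{lem:patch}
Let $b\in\cN$ and let $(A_i)$ be a family of disjoint closed subsets of $\R^m$, either finite, or countable with bounded union. Let $v_i\in W^{s,p}(\R^m,\cN)$ equal $b$ outside $A_i$. The map $v$ equal to $v_i$ on $A_i$ and to $b$ elsewhere satisfies
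\[
\cE_{s,p}(v,\R^m)\le2^{p-1}\sum_i\cE_{s,p}(v_i,\R^m).
\]
\end{lemma}

\begin{proof}
We have $d_\cN(v(x),v(y))\le\sum_id_\cN(v_i(x),v_i(y))$, and at most two terms are nonzero. This proves the lemma for $s<1$.

Let $s\ge1$ and $k=\lfloor s\rfloor$. Then $v-b=\sum_i(v_i-b)$ and $D^kv_i=0$ outside $A_i$. For a finite family, the estimate is clear if $s=k$, and it follows from the previous argument applied to $D^kv$ if $s>k$. For a countable family we may assume that the right-hand side is finite. By the finite case and the Poincar\'e inequality, the series then converges in $W^{s,p}(\R^m,\R^\nu)$, and the estimate passes to the limit.
\end{proof}

\subsection{Joining two constants}
Given $b_*\in\cN$ and $0<t\le R/2$, let $\Gamma(b,t,R)$ be the infimum of $\cE_{s,p}(w,\R^m)$ over the maps $w:\R^m\to\cN$ equal to $b$ on $B_t$ and to $b_*$ outside $B_R$. The usual test functions for capacities give the following bounds.

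\begin{lemma}\label{lem:join}
For fixed $R$, $\Gamma(b,R/2,R)\to0$ as $b\to b_*$. If $s\le1$, then
\begin{equation}\label{eq:cap1}
\Gamma(b,t,R)\le C\,d_\cN(b,b_*)^p\,t^{m-sp}.
\end{equation}
If moreover $sp=m$ and $p>1$, then
\begin{equation}\label{eq:cap2}
\Gamma(b,t,R)\le C\,d_\cN(b,b_*)^p\,\bigl(\ln(R/t)\bigr)^{1-p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(B_2,[0,1])$ equal $1$ on $B_1$. For the first assertion, use the maps $\exp_{b_*}(\psi(2x/R)\exp_{b_*}^{-1}b)$, which converge smoothly to $b_*$.

For $s\le1$, take a curve $\gamma:[0,1]\to\cN$ from $b_*$ to $b$ with Lipschitz constant at most $2d_\cN(b,b_*)$. The map $\gamma(\psi(x/t))$ gives \eqref{eq:cap1}.

For \eqref{eq:cap2}, use $\gamma\circ\zeta$ with $\zeta(x)=\vartheta(\ln|x|)$, where $\vartheta=1$ on $(-\infty,\ln t]$, $\vartheta=0$ on $[\ln R,\infty)$ and $\vartheta$ is affine in between. Since $\|\vartheta'\|_{L^p}^p=(\ln(R/t))^{1-p}$, it suffices to show that $\cE_{s,p}(\zeta,\R^m)\le C\|\vartheta'\|^p_{L^p}$. For $s=1$ this follows from polar coordinates. For $s<1$, a rotation and a dilation in the second variable give
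\begin{align*}
\cE_{s,p}(\zeta,\R^m)&=\int_{\R^m}\int_{\R^m}|\vartheta(\ln|x|+\ln|z|)-\vartheta(\ln|x|)|^p\frac{\dd x}{|x|^m}\frac{\dd z}{|z-e_1|^{2m}}\\
&\le C\|\vartheta'\|^p_{L^p}\int_{\R^m}\frac{\bigl|\ln|z|\bigr|^p}{|z-e_1|^{2m}}\dd z.
\end{align*}
The last integral is finite because $p>m$.
\end{proof}

\section{General uniform boundedness principle}\label{sec:general}

In this section, $\cG$ is a translation-invariant energy which is locally finite on $W^{s,p}$.

\subsection{A bound near a constant map}

\begin{lemma}[Gliding hump]\label{lem:hump}
For every $b_*\in\cN$ there are $R,\varepsilon,L>0$ such that $\cG(V,B_R)\le L$ for every $V:\R^m\to\cN$ with $V=b_*$ outside $B_R$ and $\cE_{s,p}(V,\R^m)\le\varepsilon$.
\end{lemma}

\begin{proof}
Suppose not. For $n\ge1$, let $R_n=2^{-n-2}$ and $a_n=2^{-n}e_1$. There is a map $V_n$, equal to $b_*$ outside $B_{R_n}$, with $\cE_{s,p}(V_n,\R^m)\le2^{-n}$ and $\cG(V_n,B_{R_n})>n$. The closed balls $\overline B_{R_n}(a_n)$ are disjoint and lie in $B_1$. By Lemma~\ref{lem:patch}, the maps $V_n(\cdot-a_n)$ patch into a map $u\in W^{s,p}(\R^m,\cN)$. For each $\rho>0$ and all large $n$,
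\[
\cG(u,B_\rho)\ge\cG(u,B_{R_n}(a_n))=\cG(V_n,B_{R_n})>n.
\]
This contradicts local finiteness.
\end{proof}

\subsection{Clustering translates}

\begin{lemma}[Clustering]\label{lem:cluster}
Let $b_*,R,\varepsilon,L$ be as in Lemma~\ref{lem:hump}. Let $b\in\cN$ and $0<t\le R/2$ satisfy
\begin{equation}\label{eq:reach}
\Gamma(b,t,R)<2^{-p}\varepsilon.
\end{equation}
Let $v:\R^m\to\cN$ equal $b$ outside $B_{4\rho}$, and assume that
\[
\theta:=\Bigl(\frac{10\sqrt m\,\rho}{t}\Bigr)^m+\frac{2^p}{\varepsilon}\,\cE_{s,p}(v,\R^m)\le1.
\]
Then $\cG(v,B_\rho)\le L$. If $\cG$ is superadditive, then $\cG(v,B_\rho)\le2L\theta$.
\end{lemma}

\begin{proof}
Let $n=\lfloor1/\theta\rfloor\ge1/(2\theta)$ and $j=\lceil n^{1/m}\rceil\le2\theta^{-1/m}\le t/(5\sqrt m\rho)$. Divide the cube $(-t/\sqrt m,t/\sqrt m)^m\subset B_t$ into $j^m\ge n$ equal cubes. Their side is at least $10\rho$, so $B_t$ contains $n$ disjoint closed balls $\overline B_{4\rho}(a_i)$.

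By \eqref{eq:reach}, there is a map $w$ equal to $b$ on $B_t$ and to $b_*$ outside $B_R$, with energy at most $2^{-p}\varepsilon$. Apply Lemma~\ref{lem:patch} to $w$, with the set $\R^m\setminus B_t$, and to the maps $v(\cdot-a_i)$, with the sets $\overline B_{4\rho}(a_i)$. The resulting map $V$ equals $b_*$ outside $B_R$, and
\[
\cE_{s,p}(V,\R^m)\le2^{p-1}\bigl(2^{-p}\varepsilon+n\,\cE_{s,p}(v,\R^m)\bigr)\le\varepsilon.
\]
Hence $\cG(V,B_R)\le L$. Moreover $\cG(V,B_\rho(a_i))=\cG(v,B_\rho)$ for each $i$. Monotonicity gives $\cG(v,B_\rho)\le L$, and superadditivity gives $n\,\cG(v,B_\rho)\le L$.
\end{proof}

\subsection{Proofs of the general principles}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:noncompact}\,(c)]
For Theorem~\ref{thm:main}, put $K=\cN$. For each $b_*\in K$, take $R,\varepsilon,L$ from Lemma~\ref{lem:hump}. By Lemma~\ref{lem:join}, \eqref{eq:reach} holds with $t=R/2$ for all $b$ in a neighbourhood of $b_*$. Finitely many such neighbourhoods cover $K$.

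Given $u$, apply Lemma~\ref{lem:open} with $S=u^{-1}(K)$ to get $b\in K$ and $v$. Use the parameters of one of these neighbourhoods that contains $b$. Since they range over a finite set,
\[
\theta\le C\bigl(\rho^m+\cD_{s,p}(u,B_\rho)\bigr),
\]
with $C$ independent of $u$ and $\rho$. If $\delta$ is small, \eqref{eq:small} implies $\theta\le1$. As $v=u$ on $B_\rho$, Lemma~\ref{lem:cluster} gives both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncompact}\,(a) and (b)]
Take $R,\varepsilon,L$ from Lemma~\ref{lem:hump} for the fixed point $b_*$. Let $M=M(u,B_\rho)$, and apply Lemma~\ref{lem:open} with $S=\{d_\cN(u,b_*)\le M\}$. Then $d_\cN(b,b_*)\le M$. Choose
\[
t=c\,(1+M)^{-\frac p{m-sp}}\ \text{ in case (a)},\qquad
t=\frac R2\exp\Bigl(-\frac\kappa mM^{\frac p{p-1}}\Bigr)\ \text{ in case (b)}.
\]
By \eqref{eq:cap1} and \eqref{eq:cap2}, $\Gamma(b,t,R)$ is at most $Cc^{m-sp}$ in case (a) and $C\kappa^{1-p}$ in case (b). So \eqref{eq:reach} holds for $c\le R/2$ small and $\kappa$ large, independently of $u$ and $\rho$. Now $(\rho/t)^m$ is a fixed multiple of the quantity that replaces $\rho^m$ in the statement, and Lemma~\ref{lem:cluster} concludes the proof.
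\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Let $\cN$ be compact. Theorem~\ref{thm:main}, applied to $u(\cdot/\lambda)$ on $B_\lambda$, gives
\begin{equation}\label{eq:lambda}
\cG(u,B_1)\le C\lambda^{\alpha-m}(\lambda^m+\lambda^{m-sp}D)\quad\text{whenever}\quad\lambda^m+\lambda^{m-sp}D\le\delta.
\end{equation}
If $D=0$, or in case (iii), we let $\lambda\to0$ and get $\cG(u,B_1)=0$. For (i) with $D>0$, take $\lambda=D^{1/(sp)}$, which is admissible when $2D^{m/(sp)}\le\delta$. For (ii) it remains to treat $D\ge D_0$, for some fixed $D_0>0$. Then $\lambda=cD^{-1/(m-sp)}$ is admissible for a small fixed $c$, and $\cG(u,B_1)\le C\delta\lambda^{\alpha-m}\le CD^{(m-\alpha)/(m-sp)}$.

In the noncompact case, Theorem~\ref{thm:noncompact} gives \eqref{eq:lambda} with the term $\lambda^m$ multiplied by a finite factor that depends on $u$ but not on $\lambda$. All small $\lambda$ are admissible if $sp<m$, or if $sp=m$ and $D<\delta$. Since $\alpha=sp$, letting $\lambda\to0$ gives $\cG(u,B_1)\le CD$.
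\end{proof}

\section{Concrete uniform boundedness principles}\label{sec:concrete}

\subsection{The four problems}

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
Extensions, approximating sequences and liftings can be restricted, translated and dilated, and $\cE_{r,q}$ is superadditive. So each of the four quantities is a translation-invariant superadditive energy with scaling exponent $\alpha$, and Theorem~\ref{thm:scaling} applies.

Suppose now that $r\le1$ and that the problem is solvable on $\cM$. By Lemma~\ref{lem:open}, any $u\in W^{s,p}(B_1,\cN)$ is the restriction of a Sobolev map which is constant outside $B_4$. Transfer this map to $\cM$ by a chart defined near $\overline B_5$, and extend it by the constant. Solve the problem on $\cM$ and pull the solution back over $B_1$. The chart is smooth and bi-Lipschitz there, so $\cG(u,B_1)<\infty$.
\end{proof}

\subsection{Superposition operators}
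A map $f$ acting from $W^{1,p}$ to $W^{r,p/r}$ is H\"older continuous of exponent $r$ \cite[Theorem 4.5]{MVS}. In the other direction, Mironescu proved that $f(t)=|t|^r$ acts when $p>1$ \cite{Mi}. The exact condition is of Carleson type.

\begin{theorem}[Acting condition]\label{thm:acting}
Let $p>1$, $0<r<1$ and $q=p/r$. Assume that $\cN$ is a closed subset of $\R^\nu$, and that it is compact if $p\ge m$. For a continuous $f:\cN\to\cF$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f\circ u\in W^{r,q}(B_1,\cF)$ for every $u\in W^{1,p}(B_1,\cN)$;
\item[(ii)] there is $K$ such that $\cE_{r,q}(f\circ\gamma,I)\le K|I|$ for every $1$-Lipschitz curve $\gamma:\R\to\cN$ and every bounded interval $I$.
\end{enumerate}
If $\cN=\R$, it suffices to check \textup{(ii)} for $\gamma(t)=t$.
\end{theorem}

\begin{lemma}\label{lem:1d}
Let $p,r,q$ be as above. Let $g:\R\to\cF$ be continuous with $\cE_{r,q}(g,I)\le K|I|$ for all bounded intervals $I$. Then $\cE_{r,q}(g\circ v,I)\le CK\int_I|v'|^p$ for every such $I$ and every $v\in W^{1,p}(I,\R)$.
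\end{lemma}

\begin{proof}
For a dyadic interval $J$, let $7J$ be the concentric interval of length $7|J|$, let $o_J=\operatorname{diam}g(7J)$, and let
\[
Q_J=\{(x,y)\in I^2:v(x)\le\inf J,\ v(y)\ge\sup J\}.
\]
If $v(x)<v(y)$, some dyadic $J$ satisfies $J\subset[v(x),v(y)]\subset7J$. Hence
\begin{equation}\label{eq:s1}
\cE_{r,q}(g\circ v,I)\le2\sum_Jo_J^q\iint_{Q_J}\frac{\dd x\dd y}{|x-y|^{1+p}}.
\end{equation}

Since $v'=0$ almost everywhere on the preimage of a null set, the image of the measure $|v'|^p\dd x$ under $v$ has a density $h\in L^1(\R)$. Put $h_J=(\fint_Jh^{1/2})^2$ and $S=\{t\in J:h(t)\le4h_J\}$, so that $|S|\ge|J|/2$. The function $z(x)=|S\cap(-\infty,v(x))|/|S|$ satisfies
\[
\int_I|z'|^p=|S|^{-p}\int_Sh\le C|J|^{1-p}h_J.
\]
We now argue as in \cite{Ng}. Let $z^*$ be the uncentred maximal function of $z'\mathbf 1_I$. On $Q_J$ we have $1=z(y)-z(x)\le|x-y|\,z^*(x)$. Integrating in $y$ and using the maximal theorem, we get
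\begin{equation}\label{eq:s2}
\iint_{Q_J}\frac{\dd x\dd y}{|x-y|^{1+p}}\le C\int_I(z^*)^p\le C|J|^{1-p}h_J.
\end{equation}

Fix $\tau\in(1,p)$. The fractional Morrey inequality in $W^{\tau/q,q}$, applied to the distance from $g$ to a point, gives
\[
|J|^{1-p}o_J^q\le C|J|^{\tau-p}\int_{7J}\int_{7J}\frac{d_\cF(g(a),g(b))^q}{|a-b|^{1+\tau}}\dd a\dd b.
\]
The sum of $|J|^{\tau-p}$ over the dyadic $J$ with $a,b\in7J$ is at most $C|a-b|^{\tau-p}$. Thus, as in the reverse oscillation inequality of \cite{MVlift}, every dyadic $J_0$ satisfies
\[
\sum_{J\subset J_0}|J|^{1-p}o_J^q\le C\cE_{r,q}(g,7J_0)\le CK|J_0|.
\]
The dyadic Carleson embedding theorem, applied to $h^{1/2}\in L^2(\R)$, now gives
\[
\sum_J|J|^{1-p}o_J^q\,h_J\le CK\int_\R h=CK\int_I|v'|^p.
\]
Together with \eqref{eq:s1} and \eqref{eq:s2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acting}]
Assume (i). By translation, let $I=(-L,L)$, and put $u(x)=\gamma(x_1)$ and $\rho=3\sqrt mL$. Then $\cE_{1,p}(u,B_\rho)\le CL^m$. Integrating only over $x\in I^m$, $y_1\in I$ and $|y_i-x_i|\le|y_1-x_1|$ for $i\ge2$, we get
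\[
\cE_{r,q}(f\circ u,B_\rho)\ge cL^{m-1}\cE_{r,q}(f\circ\gamma,I).
\]
If $p<m$, (ii) follows from Theorem~\ref{thm:scaling} after a dilation. If $\cN$ is compact, Theorem~\ref{thm:main} gives (ii) for $|I|\le L_0$, with some $L_0>0$. In a longer interval, the pairs at distance at most $L_0/2$ are covered by $C|I|$ intervals of length $L_0$. The other pairs contribute at most $C|I|$, because $f$ is bounded.

Assume (ii) and let $u\in W^{1,p}(B_1,\cN)$. On almost every chord of $B_1$, $u$ agrees almost everywhere with an absolutely continuous curve, which lies in $\cN$ since $\cN$ is closed. Its arc-length parametrization writes it as $\gamma\circ v$, where $\gamma$ is $1$-Lipschitz and $|v'|\le|Du|$. Apply Lemma~\ref{lem:1d} to $g=f\circ\gamma$ and integrate over all lines. By polar coordinates, this gives $\cE_{r,q}(f\circ u,B_1)\le CK\cE_{1,p}(u,B_1)$. If $\cN=\R$, apply the lemma directly with $g=f$ and with $v$ the restriction of $u$.
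\end{proof}

\section{The first-order term in higher order spaces}\label{sec:opt}

The energy in Theorem~\ref{thm:opt} counts the rescaled copies of certain almost polynomial maps. Its finiteness comes from an inequality of Hardy type.

\begin{lemma}[Packing of linear pieces]\label{lem:pack}
Let $0<\sigma\le1$ and $\sigma p<k$, and let $w\in W^{1+\sigma,p}(\R^k,\R^k)$ have compact support. Suppose that $w(x)=\lambda_i(x-a_i)$, with $\lambda_i>0$, on each of finitely many disjoint balls $B_{\rho_i}(a_i)$. Then
\[
\sum_i\lambda_i^p\rho_i^{k-\sigma p}\le C(k,\sigma,p)\,\cE_{1+\sigma,p}(w,\R^k).
\]
\end{lemma}

\begin{proof}[Proof when $\sigma=1$]
For a matrix $\xi\ne0$, let $\chi(\xi)=(\det\xi)_+/|\xi|^k\in[0,1]$ and $\Theta(\xi)=\chi(\xi)^{2p}|\xi|^{2p-k}$. Both are set to $0$ at $\xi=0$. For $\xi\ne0$ we have $|D\Theta(\xi)|\le C\chi(\xi)^{2p-1}|\xi|^{2p-k-1}$. For $\tau>0$, put $W=(|w|^2+\tau)^{1/2}$. We claim that
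\begin{equation}\label{eq:hardy}
Y:=\int_{\R^k}\chi(Dw)^{2p+1}\frac{|Dw|^{2p}}{W^p}\le C\int_{\R^k}|D^2w|^p
\end{equation}
for every compactly supported $w\in W^{2,p}(\R^k,\R^k)$.

By Fatou's lemma we may assume that $w$ is smooth, so that $Y<\infty$. Consider the field
\[
X=\Theta(Dw)\operatorname{adj}(Dw)\,W^{-p}w.
\]
It is compactly supported. It is also Lipschitz, because $\Theta(\xi)\operatorname{adj}\xi$ is $C^1$ away from $0$ and homogeneous of degree $2p-1\ge1$. On $\{Dw=0\}$ we have $X=0$, hence $\operatorname{div}X=0$ almost everywhere. Piola's identity gives
\[
\operatorname{div}\bigl(\operatorname{adj}(Dw)W^{-p}w\bigr)=\Bigl(k-p\frac{|w|^2}{W^2}\Bigr)\frac{\det Dw}{W^p}.
\]
From $\int\operatorname{div}X=0$ and H\"older's inequality, we therefore obtain
\[
(k-p)Y\le C\int_{\R^k}\chi(Dw)^{2p-1}\frac{|Dw|^{2p-2}}{W^{p-1}}|D^2w|\le CY^{1-1/p}\|D^2w\|_{L^p},
\]
where we used $2p-1\ge(2p+1)(1-1/p)$. This proves \eqref{eq:hardy}.

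For the given map $w$, let $\tau\to0$. On $B_{\rho_i}(a_i)$ the limiting integrand is at least $c\lambda_i^p\rho_i^{-p}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof when $\sigma<1$]
Let $\Lambda_i(x)=\lambda_i(x-a_i)$ and $\beta_i(R)=\fint_{B_R(a_i)}|Dw-D\Lambda_i|$. Then $\beta_i(R)=0$ for $R\le\rho_i$, and $\lim_{R\to\infty}\beta_i(R)\ge\lambda_i$. Fix a small $\eta\in(0,1)$ depending only on $k$. Let $n_i\ge1$ be the first integer with $\beta_i(2^{n_i}\rho_i)>\eta\lambda_i$, and let $R_i=2^{n_i}\rho_i$.

\emph{Step 1: Separation of the centres.}
For $R\le R_i/2$ we have $\beta_i(R)\le2^k\eta\lambda_i$. Integration along the rays from $a_i$ gives
\[
\fint_{B_R(a_i)}|w-\Lambda_i|\le R\int_0^1\beta_i(tR)\dd t\le2^k\eta\lambda_iR.
\]
Suppose that $i\ne j$ and $R:=|a_i-a_j|\le\min(R_i,R_j)/4$. Since $B_R(a_i)\subset B_{2R}(a_j)$, the mean of $|\Lambda_i-\Lambda_j|$ on $B_R(a_i)$ is at most $C\eta(\lambda_i+\lambda_j)R$. But the affine map $\Lambda_i-\Lambda_j$ has norm $\lambda_jR$ at $a_i$ and $\lambda_iR$ at $a_j$, so this mean is at least $c(\lambda_i+\lambda_j)R$. For small $\eta$ this is a contradiction. Hence
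\begin{equation}\label{eq:sep}
|a_i-a_j|>\min(R_i,R_j)/4\qquad(i\ne j).
\end{equation}

\emph{Step 2: Summation.}
Let $B_{i,n}=B_{2^n\rho_i}(a_i)$ for $1\le n\le n_i$. By the triangle inequality,
\[
\beta_i(2^n\rho_i)\le\beta_i(2^{n-1}\rho_i)+2^k\fint_{B_{i,n}}\fint_{B_{i,n}}|Dw(x)-Dw(y)|\dd x\dd y.
\]
Sum over $n$ and use H\"older's inequality with the weights $2^{n(k-\sigma p)}$. Since $k>\sigma p$, this gives
\[
\lambda_i^p\rho_i^{k-\sigma p}\le C\sum_{n=1}^{n_i}(2^n\rho_i)^{-k-\sigma p}\int_{B_{i,n}}\int_{B_{i,n}}|Dw(x)-Dw(y)|^p\dd x\dd y.
\]
By \eqref{eq:sep}, for each $t>0$ a given point lies in at most $C$ balls $B_{i,n}$ with radius in $[t,2t)$. So the sum of $(2^n\rho_i)^{-k-\sigma p}$ over the balls that contain both $x$ and $y$ is at most $C|x-y|^{-k-\sigma p}$. Summing over $i$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $n=\dim\cN$. After a rigid motion of $\R^\nu$, a piece of $\cN$ is a graph parametrized by $\Xi(y)=(y,h(y))$, for $y$ near $0\in\R^n$, with $h(0)=0$ and $Dh(0)=0$.

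\emph{Step 1: The model maps.}
We define an integer $k$, a polynomial map $P:\R^m\to\R^n$ of degree $\ell$, and a linear differential operator $\mathcal L$ of order $\ell-1$. If $\ell=1$, let
\[
k=\min(m,n),\qquad P(x)=(x_1,\dots,x_k,0,\dots,0),\qquad\mathcal Lu=(u_1,\dots,u_k).
\]
If $\ell\ge2$, let
\[
k=m,\qquad P(x)=\Bigl(\frac1{\ell!}\sum_{i=1}^mx_i^\ell,0,\dots,0\Bigr),\qquad\mathcal Lu=(\partial_1^{\ell-1}u_1,\dots,\partial_m^{\ell-1}u_1).
\]
In both cases $\sigma p<k$. Write $x=(x',x'')\in\R^k\times\R^{m-k}$. Fix a nonzero $\psi\in C_c^\infty(B_1\setminus\overline B_{1/2},\R^n)$, and for small $\varepsilon>0$ set $u_\varepsilon=\Xi(\varepsilon P+\varepsilon^2\psi)$ on $\overline B_2$.

The map $u_\varepsilon$ is not a polynomial on $B_1$, and $\mathcal Lu_\varepsilon(x)=\varepsilon x'$ on $B_{1/2}$. Moreover $u_\varepsilon=\varepsilon(P,0)+O(\varepsilon^2)$ in every $C^j(\overline B_2)$, and $\cE_{s,p}(P,B_2)=0$ because $\ell<s$. Hence, as $\varepsilon\to0$,
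\begin{equation}\label{eq:o}
\cE_{s,p}(u_\varepsilon,B_2)+\cE_{1,sp}(u_\varepsilon,B_2)+\omega\bigl(\cE_{1,p}(u_\varepsilon,B_2)\bigr)=o(\varepsilon^p).
\end{equation}

\emph{Step 2: Counting copies.}
Let $\cG_\varepsilon(u,A)$ be the supremum of $\varepsilon^p\sum_i\rho_i^{m-sp}$ over the finite, possibly empty, families of disjoint balls $B_{\rho_i}(a_i)\subset A$ such that $u(a_i+\rho_i\,\cdot)=u_\varepsilon$ on $B_1$. This is a translation-invariant superadditive energy with scaling exponent $sp$. We have $\cG_\varepsilon(u_\varepsilon,B_1)\ge\varepsilon^p$. If $\cE_{s,p}(u,B_1)=0$, then $u$ agrees almost everywhere with a polynomial, so $\cG_\varepsilon(u,B_1)=0$. We claim that
\begin{equation}\label{eq:unif}
\cG_\varepsilon(u,B_1)\le C\|u\|^p_{W^{s,p}(B_1)},
\end{equation}
with $C$ independent of $\varepsilon$.

Extend $u$ linearly to a compactly supported map in $W^{s,p}(\R^m,\R^\nu)$, and let $w=\mathcal Lu\in W^{1+\sigma,p}(\R^m,\R^k)$. For a family of balls as above, $w(x)=\lambda_i(x'-a_i')$ on $B_{\rho_i/2}(a_i)$, where $\lambda_i=\varepsilon\rho_i^{-\ell}$. For almost every $x''$, Lemma~\ref{lem:pack} applies to $w(\cdot,x'')$ and to the balls $B_{\rho_i/4}(a_i')\subset\R^k$ with $|x''-a_i''|<\rho_i/4$. (If $k=m$, apply it to $w$ itself.) Integrating in $x''$ and using the Fubini property of Sobolev spaces, we get
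\[
\varepsilon^p\sum_i\rho_i^{m-sp}=\sum_i\lambda_i^p\rho_i^{m-\sigma p}\le C\|w\|^p_{W^{1+\sigma,p}(\R^m)}\le C\|u\|^p_{W^{s,p}(B_1)}.
\]
This proves \eqref{eq:unif}.

\emph{Step 3: Conclusion.}
Choose $\varepsilon_j\to0$ such that, for $\varepsilon=\varepsilon_j$, the left-hand side of \eqref{eq:o} is at most $4^{-j}\varepsilon_j^p$. Let $\cG=\sum_{j\ge1}2^{-j}\cG_{\varepsilon_j}$. By \eqref{eq:unif} it is finite on $W^{s,p}(B_1,\cN)$, and it inherits the other required properties. The maps $u_{\varepsilon_j}$ converge smoothly to a constant and satisfy $\cG(u_{\varepsilon_j},B_1)\ge2^{-j}\varepsilon_j^p$. So the estimate in the statement fails along this sequence for every $C$.
\end{proof}

\end{document}
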